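\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts,times,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}
\allowdisplaybreaks

\begin{document}

\title[Linear congruences among $r$-Fishburn numbers]
{All linear congruences among the $r$-Fishburn numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan found a family of congruences mod $p$ for the $r$-Fishburn numbers $\xi_r(n)$. We determine every congruence of the form $\sum_i\alpha_i\,\xi_{r_i}(A_in+B_i)\equiv0\pmod M$, where the parameters $r_i$, the progressions and the modulus are all arbitrary. We show that if such a congruence fails for one $n$, then it fails for $\gg X^\delta$ values of $n\le X$, for some $\delta>0$. Applications include Garvan's conjecture on the number of relations mod $p$, and congruences linking $\xi_r(25n+j)$ to $\xi_r(n)$.
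\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let
$$
F(q)=\sum_{n=0}^\infty(1-q)(1-q^2)\cdots(1-q^n)
$$
be the Kontsevich--Zagier series \cite{Za}. For integers $r\ne0$ and $s$, define $\xi_{r,s}(n)$ by
\begin{equation}
\sum_{n=0}^\infty\xi_{r,s}(n)q^n=(1-q)^sF\bigl((1-q)^r\bigr),
\end{equation}
and put $\xi_{r,s}(n)=0$ for $n<0$. Then $\xi(n)=\xi_{1,0}(n)$ is the $n$-th Fishburn number, and the $\xi_r(n)=\xi_{r,0}(n)$ are the $r$-Fishburn numbers of Garvan \cite{Ga}. For $s\ge0$ we have $\xi_{r,s}(n)=\sum_j(-1)^j\binom sj\xi_r(n-j)$.

Andrews and Sellers \cite{AS} discovered congruences such as
$$
\xi(5n+3)\equiv\xi(5n+4)\equiv0\pmod5,\qquad \xi(7n+6)\equiv0\pmod7.
$$
Garvan generalized them as follows. For a prime $p\ge5$ with $p\nmid r$, let $S^*(p,r,s)$ be the set of least nonnegative residues mod $p$ of the numbers $s+r(u^2-1)/24$, where $u$ is prime to $6p$.

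\begin{theorem}[Garvan \cite{Ga}]\label{thm:garvan}
Let $p\ge5$ be prime, $p\nmid r$ and $0\le s\le p-1$. If $\max S^*(p,r,s)<m\le p-1$, then $\xi_{r,s}(pn+m)\equiv0\pmod p$ for all $n\ge0$.
\end{theorem}

From this he obtained $\frac12(p+1)$ independent relations mod $p$ among the numbers $\xi_r(pn+j)$, $0\le j<p$, and he conjectured that there are no more. Straub \cite{St} lifted Theorem \ref{thm:garvan} to powers of $p$, subject to a condition on a $p$-adic digit of $s-r/24$. Ahlgren and Kim \cite{AK} gave another proof for $\xi(n)$, and similar congruences for related series appear in \cite{AKL,Bi,Go}. Guerzhoy, Kent and Rolen \cite{GKR} explained congruences of this type by means of $p$-adic measures, and noted that a converse seemed difficult to reach by their method.

Each of these results gives a sufficient condition, for one value of $r$ and one common difference at a time. We give a necessary and sufficient condition for an arbitrary linear congruence among all the sequences $\xi_{r,s}(An+B)$. Let $p$ be any prime, let $\lambda\ge1$, and let
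\begin{equation}\label{eq:Xi}
\Xi(n)=\sum_{i=1}^N\alpha_i\,\xi_{r_i,s_i}(A_in+B_i),
\end{equation}
where all the parameters are integers, $r_i\ne0$ and $A_i\ge1$.

Let $\chi=\left(\frac{12}{\cdot}\right)$. Zagier's ``strange identity'' compares $F(q)$ with the series $-\frac12\sum_{m\ge1}m\chi(m)q^{(m^2-1)/24}$. Apart from the factor $-\frac12$, the $m$-th term contributes to $\xi_{r,s}(n)$ the integer
$$
\theta_{r,s}(m,n)=m\chi(m)(-1)^n\binom{s+r(m^2-1)/24}{n},
$$
which we take to be $0$ if $\chi(m)=0$ or $n<0$. We divide the pairs $(i,l)$, where $1\le i\le N$ and $0\le l<\lambda$, into \emph{classes}. Two pairs $(i,l)$ and $(i',l')$ lie in the same class when
$$
\frac{p^{2l}r_i}{p^{2l'}r_{i'}}=\frac{A_i}{A_{i'}}=p^c\qquad\text{for some } c\in\Z.
$$
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p$, $\lambda$ and $\Xi$ be as above.
\begin{enumerate}
\item[(i)] We have $\Xi(n)\equiv0\pmod{p^\lambda}$ for all $n\ge0$ if and only if
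\begin{equation}\label{eq:crit}
\sum_{(i,l)\in\cC}\alpha_i\,\theta_{r_i,s_i}(p^lu,A_in+B_i)\equiv0\pmod{p^\lambda}
\end{equation}
for every class $\cC$, every integer $u$ prime to $6p$ and every $n\ge0$.
\item[(ii)] If these conditions do not hold, then there is a $\delta>0$ such that, for every integer $c$ and all large $X$,
$$
\#\{\,0\le n\le X:\ \Xi(n)\not\equiv c\pmod{p^\lambda}\,\}\gg X^\delta.
$$
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item[(i)] The primes $2$ and $3$ are allowed, as are primes dividing the $r_i$. The Chinese Remainder Theorem therefore gives all congruences to every modulus.
\item[(ii)] The criterion is finite. We show that it amounts to the divisibility by $p^\lambda$ of the finitely many integers \eqref{eq:C}.
\item[(iii)] The sufficiency of \eqref{eq:crit} follows from the idea of \cite{GKR}. The main work lies in its necessity and in part (ii).
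\end{enumerate}
\end{remark}

\begin{example}\label{ex:25}
A class can contain pairs with different $A_i$, and this gives congruences of a different shape from those in Theorem \ref{thm:garvan}. For all $n\ge0$,
\begin{gather}
\xi_{-1}(25n+24)\equiv-5\sum_{k=0}^n\xi_{-1}(k)\pmod{25},\label{eq:ex1}\\
\begin{split}
\xi(25n+1)+2\,\xi(25n+2)&+12\,\xi(25n+3)\\
&+\xi(25n+4)\equiv5\,\xi(n)\pmod{25}.
\end{split}\label{eq:ex2}
\end{gather}
They reflect the self-similar piece that Garvan found in the $p$-dissection of $F$. The case $n=0$ of \eqref{eq:ex1} is the value $\xi_{-1}(24)\equiv20\pmod{25}$, which Straub used to show that his digit condition cannot be dropped.
\end{example}

On the other hand, there are no relations at all away from $p$.

\begin{cor}\label{cor:indep}
For every prime $p$, the sequences $\bigl(\xi_r(An+B)\bigr)_{n\ge0}$, where $p\nmid rA$, $A\ge1$ and $B\in\Z$, are linearly independent mod $p$.
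\end{cor}

Next we settle Garvan's conjecture.

\begin{cor}\label{cor:conj}
Let $p\ge5$ be prime and $p\nmid r$. The vectors $(\alpha_j)\in\F_p^{\,p}$ for which
$$
\sum_{j=0}^{p-1}\alpha_j\,\xi_r(pn+j)\equiv0\pmod p\qquad\text{for all } n\ge0
$$
form a space of dimension exactly $\frac12(p+1)$.
\end{cor}

The case $N=1$ is the sharp form of Theorem \ref{thm:garvan}.

\begin{cor}\label{cor:single}
Let $p^a$ be the largest power of $p$ dividing $A$, and let $B'$ be the least nonnegative residue of $B$ mod $p^a$. Then $\xi_{r,s}(An+B)\equiv0\pmod{p^\lambda}$ for all $n\ge0$ if and only if
$$
m\binom{s+r(m^2-1)/24}{B'}\equiv0\pmod{p^\lambda}\qquad\text{for all $m$ prime to $6$.}
$$
\end{cor}

\begin{example}\label{ex:parity}
Let $r$ be odd. In any arithmetic progression, $\xi_{r,s}(n)$ is even for $\gg X^\delta$ values of $n\le X$, and odd for $\gg X^\delta$ values.
\end{example}

The proof rests on an independence theorem for the pieces of the $p^j$-dissections of $F$. Let $\nu$ be the $\Z_p$-valued measure on $\Z_p$ defined by
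\begin{equation}\label{eq:nu}
\int_{\Z_p}z^u\,d\nu(u)=\frac{z-z^3}{1-z^2+z^4}\in\Z_p[[z-1]].
\end{equation}
Put $y(u)=(u^2-1)/24$. If $p$ is odd, let $\cU$ be the set of $p$-adic integers congruent to one of $1,\dots,\frac12(p-1)$ mod $p$. If $p=2$, let $\cU=1+4\Z_2$. Thus $\Z_p^\times$ is the disjoint union of $\cU$ and $-\cU$. For integers $r,j,b$ with $p\nmid r$ and $j\ge1$, put
$$
U(r,j,b)=\{u\in\cU:\ ry(u)\equiv b\pmod{p^j}\},
$$
and call $(r,j,b)$ \emph{admissible} if this set is not empty. Define
\begin{gather*}
H_{r,j,b}(x)=-\int_{U(r,j,b)}u\,x^{(ry(u)-b)/p^j}\,d\nu(u),\\
g_{r,j,b}(n)=[q^n]\,H_{r,j,b}(1-q),
\end{gather*}
where $[q^n]$ denotes the coefficient of $q^n$.

\begin{theorem}\label{thm:indep}
Let $\tau=(r,j,b,A,B)$ run over a finite nonempty set of integer tuples with $(r,j,b)$ admissible, $A\ge1$ and $p\nmid A$. Suppose that distinct values of $b$ occurring with the same $(r,j)$ are incongruent mod $p^j$. Let the $c_\tau$ be integers prime to $p$. Then there is a $\delta>0$ such that, for all large $X$,
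$$
G(n):=\sum_\tau c_\tau\,g_{r,j,b}(An+B)\not\equiv0\pmod p
$$
for $\gg X^\delta$ values of $n$ with $0\le n\le X$.
\end{theorem}

To prove this we pass to the indices $n=p^Jn'-m$. There $G$ is governed by rational functions of the series $(1-q)^\rho$, where the $\rho$ are $p$-adic square roots of rational numbers, and we show that one of the poles cannot cancel. The use of poles is modelled on Sinnott's proof \cite{Si} of the Ferrero--Washington theorem; see also \cite{AR}. A zero estimate makes the argument quantitative.

\section{Preliminary results}\label{sec:prelim}

Let $h$ be the largest divisor of $12$ that is prime to $p$, and let $\Phi$ be the $h$-th cyclotomic polynomial. Then $p\nmid\Phi(1)$, and $\Phi$ has simple roots mod $p$. A $p$-adic power of a series with constant term $1$ is defined by the binomial series. In characteristic $p$, if $f(t)$ is such a series and $P$ is a power of $p$, then $f^{Pe}$ is a series in $t^P$ with constant term $1$, for every $e\in\Z_p$.

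We use the standard correspondence between measures and power series \cite[Chapter 4]{La}. If a measure has transform $R(z)$, then its restriction to $a+P\Z_p$ has transform $P^{-1}\sum_{\zeta^P=1}\zeta^{-a}R(\zeta z)$. The rational function in \eqref{eq:nu} has Taylor series $\sum_{m\ge0}\chi(m)z^m$ at $z=0$. Hence, for $P$ a power of $p$ and $0\le a<P$,
\begin{equation}\label{eq:restrict}
\int_{a+P\Z_p}z^{(u-a)/P}\,d\nu(u)=R_{a,P}(z),
\end{equation}
where $R_{a,P}$ is the rational function with Taylor series $\sum_{v\ge0}\chi(a+Pv)z^v$. Taking $a=0$ and $P=p$ gives
\begin{equation}\label{eq:scale}
\int_{p\Z_p}f(u)\,d\nu(u)=\chi(p)\int_{\Z_p}f(pu)\,d\nu(u).
\end{equation}
The measure $\nu$ is odd, because \eqref{eq:nu} changes sign under $z\mapsto1/z$.

The first lemma is a form of \cite[Section 2]{GKR}.

\begin{lemma}\label{lem:integral}
Modulo $p^\lambda$,
$$
(1-q)^sF\bigl((1-q)^r\bigr)\equiv-\sum_{l=0}^{\lambda-1}\chi(p^l)p^l\int_{\cU}u\,(1-q)^{s+ry(p^lu)}\,d\nu(u),
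$$
where terms with $\chi(p^l)=0$ are omitted.
\end{lemma}

\begin{proof}
Zagier \cite[Eqn.~(4)]{Za} proved the formal identity
$$
e^{t/24}F(e^t)=\sum_{n\ge0}\frac{T_n}{n!}\Bigl(\frac{-t}{24}\Bigr)^n,
\quad\text{where}\quad
\sum_{n\ge0}T_n\frac{w^{2n+1}}{(2n+1)!}=\frac{\sin2w}{2\cos3w}.
$$
At $z=e^w$ the function \eqref{eq:nu} equals $-\sinh2w/\cosh3w$. Thus $\int u^{2n+1}d\nu=-2(-1)^nT_n$, and
$$
F(e^t)=-\frac12\int_{\Z_p}u\,e^{ty(u)}\,d\nu(u).
$$
Put $t=r\log(1-q)$, split $\Z_p$ according to the valuation of $u$, and apply \eqref{eq:scale}. If $p\le3$, only the units contribute. If $p\ge5$, the integral over $p^\lambda\Z_p$ is divisible by $p^\lambda$ because of the factor $u$. Finally, $\cU$ and $-\cU$ contribute equally since $\nu$ is odd.
\end{proof}

\begin{lemma}\label{lem:local}
Let $(r,j,b)$ be admissible, and put $P=p^j$ and $U=U(r,j,b)$.
\begin{enumerate}
\item[(i)] The map $u\mapsto ry(u)$ takes $U$ onto $b+P\Z_p$.
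\item[(ii)] Let $u_0\in U$ and $\rho=ru_0/h$. There are $\beta\in\Z_p$ and a nonzero $\Psi\in\F_p[z]$, with $\deg\Psi<\deg\Phi$, such that
$$
H_{r,j,b}(1-q)\equiv(1-q)^\beta\,\frac{\Psi((1-q)^\rho)}{\Phi((1-q)^\rho)}\pmod{(p,q^P)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,u'\in\cU$ the number $(u+u')/2$ is a unit, so
\begin{equation}\label{eq:isom}
|y(u)-y(u')|_p=|(u-u')/12|_p.
\end{equation}
Hence $U=a+P'\Z_p$, where $P'=12P/h$ and $0<a<P'$. With $\beta=(ry(a)-b)/P$ we have
$$
\frac{ry(a+P'v)-b}{P}=\beta+\frac{ra}{h}\,v+\frac{6rP}{h^2}\,v^2.
$$
As a function of $v$ this is an isometry of $\Z_p$, and so it is onto. This proves (i). The right side is congruent to $\beta+\rho v$ mod $P$. So by \eqref{eq:restrict},
$$
H_{r,j,b}(1-q)\equiv-a(1-q)^\beta R_{a,P'}\bigl((1-q)^\rho\bigr)\pmod{(p,q^P)}.
$$
Now $\chi$ is the product of a primitive character mod $h$ and a character mod $12/h$, and the second factor is a constant $\pm1$ on the integers in $U$. Since $P'$ is prime to $h$, the sequence $\chi(a+P'v)$ is a linear combination of the sequences $\omega^v$, with $\omega$ a primitive $h$-th root of unity. Hence $\Phi R_{a,P'}$ is an integer polynomial of degree less than $\deg\Phi$. It is nonzero mod $p$ because the sequence takes the values $\pm1$.
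\end{proof}

For the rest of this section we work over $\K=\overline{\F}_p$. Let $\eta_1,\dots,\eta_d\in\K^\times$ be distinct. Put
$$
x_i=1-\eta_it,\qquad x^e=x_1^{e_1}\cdots x_d^{e_d}\in\K[[t]]\quad(e\in\Z_p^d),
$$
and write $\ord$ for the order of vanishing at $t=0$. We begin with the zero estimate.

\begin{lemma}\label{lem:zero}
Let $L\ge1$, let $e_\ell=(e_{\ell1},\dots,e_{\ell d})$, $1\le\ell\le L$, be distinct elements of $\Z_p^d$, and let $c_1,\dots,c_L\in\K[t]$ be nonzero of degree less than $V_0$. Let $P_1,\dots,P_d$ be powers of $p$, and let $V_0,\dots,V_d$ be integers, with
$$
P_i\ge V_{i-1},\qquad V_i\ge(iL+1)P_i\qquad(1\le i\le d).
$$
Suppose that, for each $i$, no nonzero difference $e_{\ell i}-e_{\ell'i}$ is congruent mod $P_i$ to an integer of absolute value less than $V_{i-1}$. Then
$$
\ord\sum_\ell c_\ell x^{e_\ell}<V_d.
$$
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Put $P=P_d$ and $Q=t^P$. Let $\bar e_\ell$ be the vector of least nonnegative residues of $e_\ell$ mod $P$, and put $f_\ell=c_\ell x^{\bar e_\ell}$. This is a polynomial of degree less than $(d+1)P$.

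We claim that the $f_\ell$ are linearly independent over $\K(Q)$. Otherwise $\sum\varphi_\ell(Q)f_\ell=0$, where $\ell$ runs over a nonempty subset and the $\varphi_\ell$ are nonzero polynomials. Expand this identity in powers of $z=x_d$. Since $Q$ is linear in $z^P$, each $\varphi_\ell(Q)$ is a nonzero constant times $z^{Pv_\ell}(1+O(z^P))$ for some $v_\ell\ge0$. For $i<d$, the polynomial $x_i$ is a nonzero constant times $1-\eta_i'z$, where the numbers $\eta_i'=\eta_i/(\eta_i-\eta_d)$ are distinct and nonzero.

Put $n_\ell=Pv_\ell+\bar e_{\ell d}$ and $n=\min n_\ell$. By hypothesis, the indices with $n_\ell=n$ all have the same $e_{\ell d}$, and the other indices have $n_\ell\ge n+V_{d-1}$. As $P\ge V_{d-1}$, it follows that
$$
\sum_{n_\ell=n}a_\ell\,c_\ell\Bigl(\frac{1-z}{\eta_d}\Bigr)\prod_{i<d}(1-\eta_i'z)^{e_{\ell i}}\equiv0\pmod{z^{V_{d-1}}}
$$
for some $a_\ell\in\K^\times$. The exponent vectors here are distinct, so this contradicts the induction hypothesis. The claim follows.

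Write $f_\ell=\sum_{a=0}^{P-1}t^af_{\ell a}(Q)$, so that $\deg f_{\ell a}\le d$. By the claim, the matrix $(f_{\ell a})$ has a nonzero $L\times L$ minor, and this minor has degree at most $dL$ in $Q$. The series $x^{e_\ell-\bar e_\ell}$ are units in $\K[[Q]]$. If $\ord\sum c_\ell x^{e_\ell}\ge(dL+1)P$, then
$$
\sum_\ell x^{e_\ell-\bar e_\ell}f_{\ell a}(Q)\equiv0\pmod{Q^{dL+1}}\qquad\text{for every } a.
$$
By Cramer's rule the minor is then divisible by $Q^{dL+1}$, which is impossible.
\end{proof}

Let $\mathcal R\subset\K((t))$ be the $\K(t)$-algebra spanned by all the $x^e$. For $d=1$, statements like the next one go back to \cite{Si} and \cite{AMP}.

\begin{lemma}\label{lem:psi}
The series $x^e$, where $e$ runs over representatives of $\Z_p^d/\Z^d$, form a basis of $\mathcal R$ over $\K(t)$. Consequently, if $\Omega\supset\K(t)$ is a field and $\psi:\Z_p^d\to\Omega^\times$ is a homomorphism with $\psi(e)=x^e$ for $e\in\Z^d$, then $x^e\mapsto\psi(e)$ defines a $\K(t)$-algebra homomorphism $\mathcal R\to\Omega$.
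\end{lemma}

\begin{proof}
Given a nontrivial relation, shift the exponents by integer vectors so that $i$-th coordinates which differ by an integer become equal, and clear denominators. An element of $\Z_p\setminus\Z$ is incongruent, modulo all large powers of $p$, to each of any finite set of integers. So we can choose $V_0,P_1,V_1,\dots,P_d,V_d$ in turn to satisfy Lemma \ref{lem:zero}, and we get a contradiction.
\end{proof}

Some of our exponents will be $p$-adic numbers about which nothing is known, and we treat them as parameters. Let $\Lambda$ be a finitely generated subgroup of $\Z_p$ that contains $\Z$ and consists of algebraic numbers. Fix a norm on $\Lambda\otimes\mathbb R$ with $\|1\|=1$. By taking field norms down to $\Q$ we obtain Liouville's inequality: there is a $\kappa_0\ge1$ such that, for $S\ge2$,
\begin{equation}\label{eq:liou}
\gamma\in\Lambda,\quad0<\|\gamma\|\le S,\quad p^n\mid\gamma\quad\Longrightarrow\quad p^n\le S^{\kappa_0}.
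\end{equation}
For an integer $S\ge2$, a \emph{form of size $S$ in $k$ parameters} is a function of $\beta\in\Z_p^k$ of the shape
$$
\cE(\beta)=\sum_{\ell=1}^Lc_\ell(t)\prod_{i=1}^dx_i^{\beta_{\sigma(\ell,i)}+\gamma_{\ell i}}.
$$
Here $\sigma(\ell,i)\in\{1,\dots,k\}$, $c_\ell\in\K[t]$ and $\gamma_{\ell i}\in\Lambda$, and each of $L$, $\deg c_\ell$ and $\|\gamma_{\ell i}\|$ is at most $S$.

\begin{lemma}\label{lem:param}
There is a $\kappa$, depending only on $p,d,k$ and the normed group $\Lambda$, with the following property. If $\cE$ is a form of size $S$ in $k$ parameters and $\ord\cE(\beta)\ge S^\kappa$, then $\cE(\beta')=0$ for some $\beta'$ that is congruent to $\beta$ modulo a power of $p$ not less than $S$.
\end{lemma}

\begin{proof}
We use induction on $k$. Take $\kappa'\ge\kappa_0$ and, if $k>1$, large enough to serve for $k-1$ parameters. Put $V_0=(2d+2)S$. For $1\le i\le d$, let $P_i$ be the least power of $p$ exceeding $(2V_{i-1})^{\kappa'}$, and put $V_i=(dS+1)P_i$. Choose $\kappa$ so that $V_d\le S^\kappa$ for all $S\ge2$.

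For each $i$ and each parameter, replace those $\gamma_{\ell i}$ attached to it which differ by integers by the smallest of them, and absorb the remaining powers of $x_i$ into $c_\ell$. The degrees stay below $V_0$. Collect the terms with formally identical exponents. If nothing remains, take $\beta'=\beta$.

Otherwise, since $\ord\cE(\beta)\ge V_d$, Lemma \ref{lem:zero} shows that for some $i$ there are formally distinct exponents of $x_i$ with
$$
\beta_\sigma+\gamma\equiv\beta_{\sigma'}+\gamma'+n\pmod{P_i},\qquad n\in\Z,\quad|n|<V_{i-1}.
$$
If $\sigma=\sigma'$, then $\gamma-\gamma'-n$ is nonzero and has norm at most $2V_{i-1}$, contrary to \eqref{eq:liou}. So $\sigma\ne\sigma'$, and in particular $k>1$. In the original form, substitute $\beta_{\sigma'}+\gamma'-\gamma+n$ for $\beta_\sigma$. This gives a form of size $2V_{i-1}$ in $k-1$ parameters. Its value is congruent to $\cE(\beta)$ mod $t^{P_i}$, and so has order at least $P_i>(2V_{i-1})^{\kappa'}$. The induction hypothesis now applies.
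\end{proof}

\begin{prop}\label{prop:pole}
Let $\rho_1,\dots,\rho_K\in\Z_p^d$ have algebraic coordinates, and suppose that
$$
\rho_1\notin\Q^d,\qquad\rho_1\notin p\Z_p^d,\qquad\rho_k\notin\Z\rho_1\quad(2\le k\le K).
$$
There are $\delta>0$ and $T^*$ with the following property. Let
$$
E=\sum_{k=1}^Kc_k(t)\,x^{\beta_k}\,\frac{\Psi_k(x^{\rho_k})}{\Phi(x^{\rho_k})},
$$
where the $\beta_k\in\Z_p^d$ are arbitrary, and $c_k,\Psi_k$ are polynomials over $\K$ with $\deg c_k\le d$, $\deg\Psi_k<\deg\Phi$, $c_1\ne0$ and $\Psi_1\ne0$. Then for every $T\ge T^*$, at least $T^\delta$ of the first $T$ coefficients of $E$ are nonzero.
\end{prop}

\begin{proof}
Let $W>1$ be a power of $p$. For $0\le a<W$, let $\Pi_a$ be the operator that keeps the terms of a series whose exponents are congruent to $a$ mod $W$. It commutes with multiplication by series in $t^W$. So if $c\in\K[t]$ and $\bar e$ is the least nonnegative residue of $e$ mod $W$, then
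\begin{equation}\label{eq:Pi}
\Pi_a(cx^e)=x^{e-\bar e}\,\Pi_a(cx^{\bar e})\in\mathcal R.
\end{equation}
Let $\Delta=\prod_k\Phi(x^{\rho_k})$, a unit of $\K[[t]]$, and let $f_k=c_kx^{\beta_k}(\Psi_k\Phi^{W-1})(x^{\rho_k})$. Then
\begin{equation}\label{eq:DPi}
\Delta^W\Pi_aE=\Pi_a(\Delta^WE)=\sum_k\Pi_a(f_k)\prod_{k'\ne k}\Phi(x^{\rho_{k'}})^W\in\mathcal R.
\end{equation}

\emph{Step 1: a homomorphism that detects the first pole.} Choose a root $\omega\in\K$ of $\Phi$ with $\Psi_1(\omega)\ne0$. Let $\Gamma$ be the group generated by $\Z^d$ and the $\rho_k$. Write $\Gamma\cap\Q\rho_1=\Z\gamma$ and $\rho_1=n\gamma$ with $n\ge1$. Then $p\nmid n$, so there is a primitive $hn$-th root of unity $\omega_0\in\K$ with $\omega_0^n=\omega$. Since $\gamma\notin\Q^d$, the group $\Gamma$ has a subgroup of finite index of the form
$$
\Gamma_0=\Z^d\oplus\Z\gamma\oplus\Z\gamma_1\oplus\cdots\oplus\Z\gamma_v.
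$$
Let $\Omega$ be an algebraic closure of $\K(t,Z_1,\dots,Z_v)$, where the $Z_i$ are indeterminates. Define $\psi(e)=x^e$ for $e\in\Z^d$, $\psi(\gamma)=\omega_0$ and $\psi(\gamma_i)=Z_i$. Since $\Omega^\times$ is divisible, $\psi$ extends to $\Z_p^d$. We write $\psi$ also for the homomorphism $\mathcal R\to\Omega$ given by Lemma \ref{lem:psi}.

We have $\psi(\rho_1)=\omega$. Suppose that $\Phi(\psi(\rho_k))=0$. A nonzero multiple of $\rho_k$ lies in $\Gamma_0$ and maps to a root of unity, so it lies in $\Z\gamma$. Hence $\rho_k=n'\gamma$ with $n'\in\Z$. Then $\omega_0^{n'h}=1$, so $n\mid n'$, and this forces $k=1$. By \eqref{eq:DPi}, therefore, $\psi(\Delta^W\Pi_aE)$ is a nonzero multiple of $\psi(\Pi_af_1)$.

\emph{Step 2: $\Pi_aE\ne0$ for every $a$ and every choice of the $\beta_k$.} Adjoin an element $\varepsilon$ with $\varepsilon^W=0$. For any series $f$,
$$
f(t+t\varepsilon)=\sum_{a=0}^{W-1}(1+\varepsilon)^a\,\Pi_af.
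$$
This substitution takes $x^e$ to $x^ew^e$, where
$$
w^e=\prod_i(1-\varepsilon\eta_it/x_i)^{e_i}\in\K(t)[\varepsilon].
$$
Take $f=f_1$ and apply $\psi$ to the coefficient of each power of $\varepsilon$. We get
$$
\sum_a(1+\varepsilon)^a\psi(\Pi_af_1)=c_1(t+t\varepsilon)\,\psi(\beta_1)\,w^{\beta_1}\,(\Psi_1\Phi^{W-1})(\omega w^{\rho_1}).
$$
The coefficient of $\varepsilon$ in $w^{\rho_1}$ is $-\sum_i\rho_{1i}\eta_it/x_i$, which is nonzero because $\rho_1\notin p\Z_p^d$. As $\omega$ is a simple root of $\Phi$, the element $\Phi(\omega w^{\rho_1})$ is $\varepsilon$ times a unit. So the right side is a nonzero scalar multiple of
$$
\varepsilon^{W-1}=\sum_{a=0}^{W-1}(1+\varepsilon)^a.
$$
The elements $(1+\varepsilon)^a$ are linearly independent over $\Omega$. Hence $\psi(\Pi_af_1)\ne0$ for every $a$, and $\Pi_aE\ne0$ by Step 1.

\emph{Step 3: counting.} Let $\Lambda$ be generated by $1$ and the coordinates of the $\rho_k$. The series $\Delta^WE$ is a sum of $O(W^K)$ terms $c(t)x^{\beta_k+\gamma'}$, where $\deg c\le d$ and the coordinates of $\gamma'$ lie in $\Lambda$ and have norm $O(W)$. By \eqref{eq:Pi}, the series $(x_1\cdots x_d)^W\Delta^W\Pi_aE$ is a sum of terms with the same exponents. Their coefficients are polynomials of degree at most $d(W+1)$, and depend on the $\beta_k$ only mod $W$.

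So, while the $\beta_k$ stay in fixed classes mod $W$, this series is the value of one form of size $S$ in $Kd$ parameters, where $W\le S\ll W^K$. By Step 2 the form does not vanish on these classes. Lemma \ref{lem:param} then gives $\ord\Pi_aE<W^C$, where $C$ is independent of $W$, $a$, the $\beta_k$, the $c_k$ and the $\Psi_k$. Thus each of the $W$ residue classes contains the index of a nonzero coefficient among the first $W^C$. Take $W$ as large as possible with $W^C\le T$.
\end{proof}

\section{Proof of Theorem \ref{thm:indep}}\label{sec:indep}

For a tuple $\tau=(r,j,b,A,B)$ and integers $k$ and $m$, put
$$
D_\tau(k)=r(r+24b-24p^jk),\qquad M_\tau=Am-B.
$$
Fix one value $A^*$ of $A$ that occurs, and consider the tuples with $A=A^*$. For these,
$$
D_\tau(M_\tau)=r\bigl(r+24(b+p^jB)\bigr)-24rp^jA^*m
$$
is a nonconstant linear polynomial in $m$. Its leading coefficient determines $r$ and $j$, and its constant term then determines $b$ and $B$. So these polynomials are distinct. Let $\tau^*$ be a tuple whose polynomial has the largest absolute value for all large $m$, and write $D^*=D_{\tau^*}(M_{\tau^*})$.

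Fix a large $m$ for which every $M_\tau$ is positive and $D^*$ is not a square. For $m$ large, $|D_\tau(k)|<|D_\tau(M_\tau)|$ whenever $1\le k<M_\tau$. Hence
\begin{equation}\label{eq:extreme}
|D_\tau(k)|\le|D^*|\quad\text{and}\quad D_\tau(k)\ne D^*
\end{equation}
whenever $A=A^*$, $1\le k\le M_\tau$ and $(\tau,k)\ne(\tau^*,M_{\tau^*})$.

Let $P=p^J$ be larger than $m$ and all the $M_\tau$. Splitting $U(r,j,b)$ according to $ry(u)$ mod $p^jP$, we have
$$
H_{r,j,b}(x)=\sum_{k=1}^Px^{P-k}\,H_{r,\,j+J,\,b+p^j(P-k)}(x^P).
$$
Put $x=1-q$. Then $x^P\equiv1-q^P\pmod p$, and $x^{P-k}$ has degree $P-k<P$. Also $A(Pn-m)+B=P(An-1)+(P-M_\tau)$. So for $n\ge1$, modulo $p$,
\begin{multline}\label{eq:top}
g_{r,j,b}\bigl(A(Pn-m)+B\bigr)\\
\equiv(-1)^{P-M_\tau}\sum_{k=1}^{M_\tau}\binom{P-k}{P-M_\tau}\,g_{r,\,j+J,\,b+p^j(P-k)}(An-1).
\end{multline}
The number of terms does not depend on $P$, and the term $k=M_\tau$ has coefficient $\pm1$.

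By Lemma \ref{lem:local}(i) there is a $u_{\tau k}\in\cU$ with $ry(u_{\tau k})=b-p^jk$. It lies in $U(r,j+J,b+p^j(P-k))$ for every $J$. The number $\rho_{\tau k}=ru_{\tau k}/h$ is a $p$-adic unit, and
\begin{equation}\label{eq:rho}
h^2\rho_{\tau k}^2=D_\tau(k).
\end{equation}
By Lemma \ref{lem:local}(ii), for $An\le P$ we have
\begin{equation}\label{eq:approx}
g_{r,\,j+J,\,b+p^j(P-k)}(An-1)\equiv[q^{An-1}]\,(1-q)^\beta\frac{\Psi((1-q)^{\rho_{\tau k}})}{\Phi((1-q)^{\rho_{\tau k}})}\pmod p,
\end{equation}
where $\beta$ and $\Psi\ne0$ depend on $\tau$, $k$ and $P$.

Let $d$ be the least common multiple of the values of $A$. It is prime to $p$. Let $\eta_1,\dots,\eta_d$ be the $d$-th roots of unity in $\K$. For any $f\in\K[[q]]$,
$$
\sum_{n\ge1}\bigl([q^{An-1}]f\bigr)t^{dn}=\frac1A\sum_{\zeta^A=1}\zeta t^{d/A}f(\zeta t^{d/A}).
$$
Moreover $1-\zeta t^{d/A}=x^{e(A,\zeta)}$, where $e(A,\zeta)\in\{0,1\}^d$ is the indicator vector of $\{i:\eta_i^{d/A}=\zeta\}$. This vector is nonzero and determines both $A$ and $\zeta$. Together with \eqref{eq:top} and \eqref{eq:approx}, this gives
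$$
\sum_{n\ge1}G(Pn-m)\,t^{dn}\equiv E\pmod{t^P}\qquad\text{in }\K[[t]],
$$
where $E$ has the shape considered in Proposition \ref{prop:pole}. Its terms are indexed by the triples $(\tau,k,\zeta)$, and the corresponding vectors $\rho_{\tau k}\,e(A,\zeta)$ do not depend on $P$.

Take $(\tau^*,M_{\tau^*},1)$ as the first term, and call its vector $\rho_1$. Its polynomials $c_1$ and $\Psi_1$ are nonzero. The nonzero coordinates of $\rho_1$ are units, and they are irrational since $D^*$ is not a square. If the vector of another term were an integer multiple of $\rho_1$, it would have the same support, and hence the same $A$ and $\zeta$. By \eqref{eq:rho}, $D_\tau(k)/D^*$ would then be the square of a nonzero integer, which \eqref{eq:extreme} rules out.

So Proposition \ref{prop:pole} applies, with constants independent of $P$. For all large $P$ there are at least $P^\delta$ integers $n$ with $1\le n\le P$ and $G(Pn-m)\not\equiv0\pmod p$. Taking $P$ as large as possible with $P^2\le X$ proves the theorem, with $\delta/2$ in place of $\delta$.\qed

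\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:main}

We discard the pairs $(i,l)$ with $\chi(p^l)=0$. For a class $\cC$ and $u\in\Z_p^\times$, put
$$
\Xi_\cC(u,n)=\sum_{(i,l)\in\cC}\alpha_i\chi(p^l)p^l\,[q^{A_in+B_i}](1-q)^{s_i+r_iy(p^lu)}.
$$
This is an even continuous function of $u$. When $u$ is an integer prime to $6p$, the left side of \eqref{eq:crit} equals $u\chi(u)\Xi_\cC(u,n)$. Such integers are dense in $\Z_p^\times$, so \eqref{eq:crit} says that
\begin{equation}\label{eq:critp}
\Xi_\cC(u,n)\equiv0\pmod{p^\lambda}\qquad\text{for all $\cC$, all $u\in\Z_p^\times$ and all $n\ge0$.}
\end{equation}
By Lemma \ref{lem:integral},
\begin{equation}\label{eq:Xiint}
\Xi(n)\equiv-\sum_\cC\int_\cU u\,\Xi_\cC(u,n)\,d\nu(u)\pmod{p^\lambda}.
\end{equation}
Hence \eqref{eq:crit} implies that $\Xi(n)\equiv0\pmod{p^\lambda}$ for all $n\ge0$.

For the converse we put $\Xi_\cC$ into a normal form. For each pair $(i,l)$ write
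$$
p^{2l}r_i=p^er,\qquad A_i=p^aA,\qquad p\nmid rA,\qquad\sigma=s_i+r_iy(p^l)\in\Z.
$$
Then $s_i+r_iy(p^lu)=\sigma+p^ery(u)$. Fix $J\ge0$ so large that
$$
j:=J+\lambda-1+a-e\ge1
$$
for all pairs. Two pairs lie in the same class exactly when they have the same triple $(r,A,j)$. Fix an integer $b_0$ that is at least as large as every $|\sigma|$.

Given a class and $u\in\cU$, write
$$
ry(u)=b+p^jv,\qquad b_0\le b<b_0+p^j,\quad v\in\Z_p.
$$
From now on $b$ runs over the integers in this range for which $(r,j,b)$ is admissible. We have $e+j=J+a+\lambda-1$ and
$$
(1-q)^{p^{J+a+\lambda-1}}\equiv(1-q^{p^{J+a}})^{p^{\lambda-1}}\pmod{p^\lambda}.
$$
Therefore
$$
(1-q)^{s_i+r_iy(p^lu)}\equiv(1-q)^{\sigma+p^eb}\,(1-q^{p^{J+a}})^{p^{\lambda-1}v}\pmod{p^\lambda},
$$
and the first factor on the right is a polynomial. It follows that, for $0\le n_0<p^J$,
\begin{equation}\label{eq:normal}
\Xi_\cC(u,p^Jn+n_0)\equiv\sum_{B\in\Z}C(\cC,b,B,n_0)\,[q^{An+B}](1-q)^{p^{\lambda-1}v}\pmod{p^\lambda},
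\end{equation}
where
\begin{equation}\label{eq:C}
C(\cC,b,B,n_0)=\sum_{(i,l)\in\cC}\alpha_i\chi(p^l)p^l\,[q^{A_in_0+B_i-p^{J+a}B}](1-q)^{\sigma+p^eb}.
\end{equation}
Only finitely many of these integers are nonzero. If all of them are divisible by $p^\lambda$, then \eqref{eq:critp} holds. To finish the proof of both parts of the theorem, it is therefore enough to derive the estimate in (ii) when one of them is not divisible by $p^\lambda$.

Fix the value of $n_0$ belonging to such an integer. Let $p^\mu$ be the largest power of $p$ dividing all the integers \eqref{eq:C} with this $n_0$, so that $\mu<\lambda$. Substituting \eqref{eq:normal} in \eqref{eq:Xiint} gives, modulo $p^\lambda$,
$$
\Xi(p^Jn+n_0)\equiv\sum_{\cC,b,B}C(\cC,b,B,n_0)\,[q^{An+B}]\,H_{r,j,b}\bigl((1-q)^{p^{\lambda-1}}\bigr).
$$
Divide by $p^\mu$ and reduce mod $p$. The last series becomes
$$
H_{r,j,b}(1-q^{p^{\lambda-1}})=\sum_kg_{r,j,b}(k)\,q^{p^{\lambda-1}k}.
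$$
Choose a term whose coefficient $p^{-\mu}C(\cC,b,B,n_0)$ is prime to $p$, and choose $n_1\ge0$ with $An_1+B\equiv0\pmod{p^{\lambda-1}}$ for this term. Put
$$
\Xi^*(n)=p^{-\mu}\,\Xi\bigl(p^J(p^{\lambda-1}n+n_1)+n_0\bigr).
$$
Modulo $p$, the terms with $p^{\lambda-1}\nmid An_1+B$ drop out of $\Xi^*(n)$. Each remaining term is a multiple of
$$
g_{r,j,b}\bigl(An+(An_1+B)/p^{\lambda-1}\bigr),
$$
and different terms give different tuples. So $\Xi^*(n)$ is congruent mod $p$ to a nonempty sum of the kind in Theorem \ref{thm:indep}. The same is true of $\Xi^*(n+1)-\Xi^*(n)$, because for given $(r,j,b,A)$ the term with the largest shift does not cancel.

By Theorem \ref{thm:indep}, $\Xi^*(n+1)\not\equiv\Xi^*(n)\pmod p$ for $\gg X^\delta$ values of $n\le X$. For each such $n$ the two corresponding values of $\Xi$ are incongruent mod $p^\lambda$, so at least one of them is not congruent to $c$. This proves Theorem \ref{thm:main}.\qed

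\begin{proof}[Proof of Corollary \ref{cor:indep}]
Suppose there is a relation mod $p$ among distinct sequences, with all coefficients prime to $p$. Here $\lambda=1$, and a class consists of the terms with given $r$ and $A$. Take one class, and let $B$ be the least shift in it. By Lemma \ref{lem:local}(i), $ry(u)$ takes every value in $p\Z_p$. Since $p\nmid A$, we can choose $u\in\cU$ and $n\ge0$ with $ry(u)=An+B>0$. Only the term with shift $B$ then contributes to $\Xi_\cC(u,n)$, and it is a unit. This contradicts \eqref{eq:critp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
There is only one class. Write $ry(u)=k+pv$ with $0\le k<p$. By Lucas' theorem,
$$
\binom{ry(u)}{pn+j}\equiv\binom vn\binom kj\pmod p.
$$
So \eqref{eq:crit} is equivalent to
$$
\sum_{j=0}^{p-1}(-1)^j\binom kj\alpha_j\equiv0\pmod p\qquad\text{for all } k\in S^*(p,r,0).
$$
These $\frac12(p-1)$ equations are independent, since the matrix $\left(\binom kj\right)_{0\le k,j<p}$ is unitriangular.
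\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Each class is a single pair. So by \eqref{eq:critp} the congruence holds if and only if $p^l\binom YK\equiv0\pmod{p^\lambda}$ whenever $\chi(p^l)\ne0$, $Y=s+ry(p^lu)$ with $u\in\Z_p^\times$, and $K=An+B\ge0$ with $n\ge0$. By Kummer's theorem, the valuation of $\binom YK$ is the number of $i\ge1$ for which
$$
(Y\bmod p^i)<(K\bmod p^i).
$$
Since $K\equiv B'\pmod{p^a}$, this is at least the valuation of $\binom Y{B'}$. So the stated condition is sufficient.

For necessity we may assume, by continuity in $u$, that $Y$ has infinitely many nonzero digits. Choose $i_0\ge a$ with $(Y\bmod p^{i_0})\ge B'$. Among the positions $i\ge i_0$ of nonzero digits of $Y$, infinitely many have the same value of $p^i$ mod $A$. Adding a suitable number of these powers $p^i$ to $B'$ gives a $K\ge B$ with $K\equiv B\pmod A$. For this $K$, the numbers $\binom YK$ and $\binom Y{B'}$ have the same valuation.
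\end{proof}

It remains to check the examples. For $p=2$ and odd $r$, equation \eqref{eq:isom} shows that $s+ry(u)$ takes every value in $\Z_2$, including $-1$. As $\binom{-1}{B'}=\pm1$, there is no congruence mod $2$. Example \ref{ex:parity} now follows from Theorem \ref{thm:main}(ii).

For Example \ref{ex:25} let $p=5$, $\lambda=2$ and $y=y(u)$. Then $y\equiv0$ or $2\pmod5$, and $y(5u)=25y+1$. In both congruences one class consists of the left side with $l=0$. A second consists of the left side with $l=1$ and the right side with $l=0$. The third contributes a multiple of $25$.

For \eqref{eq:ex1}, Kummer's theorem gives $\binom{-y}{25n+24}\equiv0\pmod{25}$. Also
$$
(1-q)^{-25y-1}\equiv(1-q)^{24}(1-q^{25})^{-y-1}\pmod5,
$$
so $\theta_{-1,0}(5u,25n+24)\equiv-5\,\theta_{-1,-1}(u,n)\pmod{25}$. This suffices, since $\xi_{-1,-1}(n)=\sum_{k\le n}\xi_{-1}(k)$.

For \eqref{eq:ex2}, we have $\binom Y{25n+j}\equiv\binom Y{25n}\binom Yj\pmod{25}$ for $0\le j\le4$, and
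$$
-\binom Y1+2\binom Y2-12\binom Y3+\binom Y4\equiv-Y^2(Y-2)^2\pmod{25}.
$$
The right side is $0$ mod $25$ at $Y=y$, and it is $-1$ mod $25$ at $Y=25y+1$. Since $\chi(5)=-1$ and $\binom{25y+1}{25n}\equiv\binom yn\pmod5$, condition \eqref{eq:crit} holds.

\section{Conclusion}\label{sec:end}

Part (i) of Theorem \ref{thm:main} is a complete classification, but part (ii) is probably far from the truth. We leave the following questions open.

\begin{enumerate}
\item[(i)] Does a linear congruence that fails once fail for a positive proportion of all $n$? Our exponent $\delta$ depends on the congruence, and we have not been able to remove this dependence. The method sees only the indices $n$ whose base $p$ expansion contains a long run of the digit $p-1$.
\item[(ii)] Corollary \ref{cor:indep} concerns linear relations. Are the series $F((1-q)^r)$ with $p\nmid r$ algebraically independent over $\F_p(q)$?
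\end{enumerate}

\end{document}
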